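\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint}
\usepackage[margin=1in]{geometry}

\let\div\relax
\DeclareMathOperator\div{div}
\DeclareMathOperator\curl{curl}
\DeclareMathOperator*\osc{osc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\step}[1]{\medskip\noindent\texttt{Step #1.}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Control by the meridional velocity]{Quantitative control of axisymmetric Navier--Stokes solutions in terms of the meridional velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
O\.za\'nski and Palasek bounded axisymmetric Navier--Stokes solutions in terms of the weak $L^3$ norm of the velocity, and asked whether a critical norm of its meridional part $b$ would suffice. We answer this question. In general it does not suffice, even to bound $b$ itself. It does suffice once the swirl $ru_\theta$ is bounded on a single horizontal plane. If $\|b\|_{L^{3,\infty}}\le A$ and the swirl has size $M$ on that plane, then locally $|u|\le (1+M)\exp\exp A^C$, and the dependence on $M$ is optimal. If the swirl is odd in $x_3$, then a critical bound on the axial flux alone controls the solution near the origin. The proofs rest on a quantitative Taylor--Proudman theorem, which also gives a Liouville theorem for ancient solutions with unbounded swirl.
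\end{abstract}
\maketitle

\section{Introduction}

We study axisymmetric solutions $u=u_re_r+u_\theta e_\theta+u_3e_3$ of the 3D incompressible Navier--Stokes equations
\begin{equation}\label{NSE}
\p_tu-\Delta u+(u\cdot\na)u+\na p=0,\qquad \div u=0 .
\end{equation}
We call
\[
b\coloneqq u_re_r+u_3e_3\qquad\text{and}\qquad\Theta\coloneqq ru_\theta
\]
the meridional velocity and the swirl. Whether smooth axisymmetric solutions can become singular is an open problem. It is known that they cannot do so while obeying various scale-invariant bounds \cite{CSTY,KNSS,LZ,Seregin}.

Tao \cite{Tao} made the $L^\infty_tL^3_x$ regularity theorem of \cite{ESS} quantitative, with a triple exponential bound, and Palasek \cite{P21} removed one exponential in the axisymmetric case. O\.za\'nski and Palasek \cite{OP} then reached the weak space $L^{3,\infty}$. They proved that a classical axisymmetric solution on $[0,T]$ satisfies
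\begin{equation}\label{OPthm}
\|\na^ju(t)\|_{L^\infty}\le t^{-\frac{1+j}2}\exp\exp A^{O_j(1)}\qquad\text{if}\qquad \|u\|_{L^\infty_tL^{3,\infty}_x}\le A .
\end{equation}
To exclude a singularity, on the other hand, one only needs a critical bound on $b$ \cite{LZ,CTZ}. This led them to ask, in \cite[Section~1.3]{OP}, whether an estimate like \eqref{OPthm} holds when only $b$ is measured in a critical norm. The aim of this paper is to settle that question.

\subsection{The obstruction}

A rigid rotation has $b=0$ and is as large as we like. One might hope that this is only a matter of normalization, and that $b$ at least controls itself. This is false, even for solutions of finite energy.

\begin{thm}[No estimate in terms of $b$ alone]\label{thm_no}
For every $\epsilon>0$ there is a smooth axisymmetric solution of \eqref{NSE} on $\R^3\times[0,1]$, with Schwartz initial data and $u\in C([0,1];H^k)$ for all $k$, such that
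\[
\sup_{t\in[0,1]}\|b(t)\|_{L^3(\R^3)}\le\epsilon\qquad\text{and}\qquad |b(0,1)|\ge\epsilon^{-1}.
\]
\end{thm}

The example is a long, rapidly rotating column in which inertial waves focus at the origin. Our main result shows that a large \emph{columnar} swirl, that is, one which does not depend on $x_3$, is the only obstruction.

\subsection{The main regularity theorem}

All estimates below are local and involve neither the pressure nor the energy. We write $x'=(x_1,x_2)$ and
\[
\CC_R\coloneqq\{r<R,\ |x_3|<R\},\qquad Q_R\coloneqq\CC_R\times(-R^2,0].
\]
By a \emph{solution} in a given set we mean a smooth axisymmetric field that satisfies \eqref{NSE} there for some smooth $p$. For a solution in $Q_1$ we consider the hypothesis
\begin{equation}\label{W}
\sup_{-1<t\le0}\|b(t)\|_{L^{3,\infty}(\CC_1)}\le A,
\end{equation}
where always $A\ge2$. We measure the swirl on one plane only:
\begin{equation}\label{M}
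M\coloneqq\Big(\int_{-1}^0\int_{|x'|<1}\Theta(x',0,t)^2\,dx'\,dt\Big)^{1/2}.
\end{equation}
The letter $C$ denotes absolute constants.

\begin{thm}[Main result]\label{thm_main}
If $u$ is a solution in $Q_1$ that satisfies \eqref{W}, then for every $j\ge0$
\[
|\na^ju|\le C_j\big((1+M)\exp\exp A^C\big)^{1+j}\qquad\text{in }Q_{1/4}.
\]
\end{thm}

Rigid rotations show that the linear dependence of $|u|$ on $M$ cannot be improved. If we give up this dependence, then \eqref{W} can be replaced by a much weaker hypothesis on a single component, namely a bound on the flux through horizontal discs:
\begin{equation}\label{F}
\Big|\int_{|x'|<R}u_3(x',x_3,t)\,dx'\Big|\le2\pi AR\qquad\text{for }0<R<1,\ |x_3|<1,\ -1<t\le0 .
\end{equation}
This holds if $|u_3|\le A/r$. It also follows from \eqref{W}, with $CA$ in place of $A$ (Lemma~\ref{lem_stream}).

\begin{thm}[Control by the axial flux]\label{thm_flux}
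If $u$ is a solution in $Q_1$ that satisfies \eqref{F}, then for every $j\ge0$
\[
|\na^ju|\le C_j\big(\exp\exp(A+M)^C\big)^{1+j}\qquad\text{in }Q_{1/4}.
\]
\end{thm}

If $u_\theta$ is odd in $x_3$, then $M=0$. This symmetry is preserved by \eqref{NSE} when $u_r$ is even and $u_3$ is odd, and it is the symmetry of the potentially singular solutions computed by Hou \cite{Hou}. Near the origin, where those solutions concentrate, the question of \cite{OP} therefore has a positive answer. In the whole space we obtain the following. Here a classical solution is one that is smooth and bounded together with its derivatives.

\begin{cor}\label{cor_global}
Let $u$ be a classical axisymmetric solution on $\R^3\times[0,T]$ such that $\|b\|_{L^\infty_tL^{3,\infty}_x}\le A$. Then, for $t\in(0,T]$,
\[
\|\na^ju(t)\|_{L^\infty}\le C_j\,t^{-\frac{1+j}2}\big((1+\|\Theta(0)\|_{L^\infty})\exp\exp A^C\big)^{1+j}.
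\]
If $u_\theta$ vanishes on $\{x_3=0\}$, then on $\{|x|<\sqrt t/4\}$ the same bound holds without the term $\|\Theta(0)\|_{L^\infty}$.
\end{cor}

The new ingredient is an estimate on the swirl, which is polynomial in $A$.

\begin{thm}[Decay of a large swirl]\label{thm_swirl}
If $u$ is a solution in $Q_1$ that satisfies \eqref{W}, then for every $\epsilon\in(0,1]$
\[
|\Theta|\le A^{C/\epsilon}\big(1+Mr^{2-\epsilon}\big)\qquad\text{in }Q_{1/2}.
\]
\end{thm}

To explain this estimate, recall that
\begin{equation}\label{swirl}
\Big(\p_t+b\cdot\na-\Delta+\frac2r\p_r\Big)\Theta=0 .
\end{equation}
The estimates in \cite{OP,CTZ} treat \eqref{swirl} as a linear equation with a given drift. Used in this way, it yields $|\Theta|\lesssim r^\gamma\sup|\Theta|$ with $\gamma=\exp(-A^C)$. A bound on $u$ obtained from this contains the factor $(\sup|\Theta|)^{1/\gamma}$, and no information on one plane is of any use.

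We use instead the effect of the swirl on $b$. The curl of the centrifugal force is $r^{-3}\p_3\Theta^2e_\theta$, and it has to be balanced by terms that involve $b$ only. A swirl that is much larger than $A$ must therefore be nearly independent of $x_3$. This is the mechanism of the classical Taylor--Proudman theorem for rotating fluids (see \cite{CDGG}), here applied to an arbitrary swirl profile rather than to a rigid rotation. It has two consequences. First, the size of $\Theta$ on one plane determines its size everywhere. Second, the transport term in \eqref{swirl} averages out along long vertical segments, because $u_r$ is a vertical derivative. Hence $|\Theta|$ decays toward the axis almost as fast as a solution of the radial heat equation, until it reaches the size $A^{C}$.

\subsection{A Liouville theorem}

The Liouville theorems of \cite{KNSS,LZ} for ancient solutions with swirl concern solutions for which $\Theta$ is bounded. Theorem~\ref{thm_swirl} removes this restriction, up to the exponent at which rigid rotations appear.

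\begin{cor}\label{cor_liouville}
Let $u$ be a solution in $\R^3\times(-\infty,0]$ with $b\in L^\infty_tL^{3,\infty}_x$. Suppose that, for some $\epsilon\in(0,1]$ and $K>0$,
\[
|u_\theta|\le K\big(1+r+|t|^{1/2}\big)^{1-\epsilon}\qquad\text{on the plane }\{x_3=0\}.
\]
Then $u=0$. The conclusion fails for $\epsilon=0$.
\end{cor}

\begin{proof}
For $R\ge1$ we rescale $Q_R$ to $Q_1$. The rescaled solution has $M\le CKR^{2-\epsilon}$. Theorem~\ref{thm_swirl}, with $\epsilon/2$ in place of $\epsilon$, gives
\[
|\Theta|\le A^{C/\epsilon}\big(1+CKR^{-\epsilon/2}r^{2-\epsilon/2}\big)\qquad\text{in }Q_{R/2}.
\]
Letting $R\to\infty$, we see that $\Theta$ is bounded. Theorem~\ref{thm_main} now bounds $R|u|$ in $Q_{R/4}$ independently of $R$, so $u=0$. For $\epsilon=0$ take $u=re_\theta$.
\end{proof}

\subsection{A comparison with earlier results}

Once the swirl has been bounded, we follow the scheme of \cite{OP}. It combines their quantitative form of the H\"older estimate of Nazarov and Ural'tseva \cite{NU} with the energy estimates of Chen, Fang and Zhang \cite{CFZ} for
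\[
\Phi\coloneqq\frac{\omega_r}r,\qquad\Gamma\coloneqq\frac{\omega_\theta}r .
\]
We localize these estimates by means of the stream function, which avoids the uniformly local spaces used in \cite{OP}. A local version of such energy estimates, with different constants and hypotheses, is due to Lei and Ren \cite{LR}. Our arguments also recover \eqref{OPthm}; see the end of Section~\ref{sec_proofs}.

A complementary line of work assumes that $\Theta$ decays at the axis and assumes nothing about $b$. There the condition $|\Theta|\lesssim|\log r|^{-3/2}$ of Wei \cite{Wei} has recently been weakened by Palasek \cite{P26} and by Li, Liu and Zhang \cite{LLZ}, who reach every exponent above $1/4$.

Like all of these results, ours are conditional. They do not decide whether axisymmetric solutions can blow up, and they do not improve the double exponential dependence on $A$. Nor do we address the other problem raised in \cite{OP}, which is to estimate $u$ in terms of $u_\theta$ only.

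\subsection{Organization of the paper}

Section~\ref{sec_prelim} collects notation and linear estimates. In Section~\ref{sec_TP} we prove the Taylor--Proudman estimate and bound the swirl by its size on one plane. Theorem~\ref{thm_swirl} is proved in Section~\ref{sec_decay}. Section~\ref{sec_energy} contains the local energy estimate for $\Phi$ and $\Gamma$, and Section~\ref{sec_proofs} completes the proofs of Theorems~\ref{thm_main} and~\ref{thm_flux}. The example of Theorem~\ref{thm_no} is constructed in Section~\ref{sec_example}.

\section{Preliminaries}\label{sec_prelim}

Absolute constants $C\ge1$ and $c\in(0,1)$ may change from line to line. Since $A\ge2$, we absorb them into powers of $A$ when convenient. We write $\|\cdot\|$ for the $L^2(\R^3)$ norm, $Jx\coloneqq e_3\times x=re_\theta$, and $\Delta_5\coloneqq\Delta+\frac2r\p_r$. The scaling $u\mapsto\rho u(\rho x,\rho^2t)$ preserves the size of $\Theta$ and the constant $A$ in \eqref{W} and \eqref{F}.

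Given $\frac12\le a<a'\le1$, we set $d\coloneqq a'-a$. A \emph{cutoff for $(a,a')$} is a smooth product $\eta=\eta_1(r)\eta_2(x_3)\eta_3(t)\in[0,1]$ that equals $1$ on $Q_a$, vanishes near the lateral boundary and the bottom of $Q_{a'}$, and satisfies $|\na\eta|+|\p_t\eta|\le C/d$ and $|\na^2\eta|\le C/d^2$. In particular $\p_r\eta=0$ for $r\le\frac12$.

We use the following iteration lemma \cite[Lemma~6.1]{Giusti}. If $\phi$ is bounded on $[a_0,a_1]$ and $\phi(a)\le\frac12\phi(a')+K(a'-a)^{-\beta}$ whenever $a_0\le a<a'\le a_1$, then
\begin{equation}\label{iter}
\phi(a_0)\le C_\beta K(a_1-a_0)^{-\beta}.
\end{equation}

\subsection{The equations}

For a smooth axisymmetric $u$, the field $b$ and the functions $\Theta/r^2$, $\Phi=-\p_3\Theta/r^2$, $\Gamma$ and $S\coloneqq u_r/r$ are smooth. We have \cite{CFZ}
\begin{equation}\label{eqs}
\begin{aligned}
(\p_t+b\cdot\na-\Delta_5)\Gamma&=r^{-4}\p_3\Theta^2=-2r^{-2}\Theta\Phi,\\
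(\p_t+b\cdot\na-\Delta_5)\Phi&=\curl(u_\theta e_\theta)\cdot\na S,\\
\Delta_5S&=\p_3\Gamma .
\end{aligned}
\end{equation}
The meridional part of \eqref{NSE} is $\p_tb-\Delta b+\div(b\otimes b)+\na p=r^{-3}\Theta^2e_r$. Taking the curl gives
\begin{equation}\label{balance}
\p_3\Theta^2=r^2Jx\cdot\curl\big(\p_tb-\Delta b+\div(b\otimes b)\big).
\end{equation}
The right-hand side involves only $b$, and the coefficient $r^2Jx$ is a polynomial.

\subsection{The stream function}

Let $\Psi\coloneqq r^{-1}\int_0^ru_3\,s\,ds$. Then $b=\curl(\Psi e_\theta)$ and $u_r=-\p_3\Psi$, and \eqref{F} says exactly that $|\Psi|\le A$.

\begin{lem}\label{lem_stream}
If \eqref{W} holds, then $|\Psi|\le CA$ in $Q_1$.
\end{lem}

\begin{proof}
The function $\psi=r\Psi$ satisfies $|\na\psi|=r|b|$ and vanishes on the axis. Let $D=[\rho/2,\rho]\times I$ be a rectangle in the $(r,x_3)$ plane, where $\rho<1$ and $I\subset(-1,1)$ has length $\rho$. Let $\tilde D\subset\R^3$ be its solid of revolution. Morrey's inequality in the plane gives
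\[
\osc_D\psi\le C\rho^{\frac15}\|\na\psi\|_{L^{5/2}(D)}\le C\rho^{\frac45}\|b\|_{L^{5/2}(\tilde D)}\le C\rho^{\frac45}|\tilde D|^{\frac1{15}}A\le CA\rho .
\]
Summing over $\rho=r,r/2,r/4,\dots$ proves the claim.
\end{proof}

Suppose that \eqref{F} holds. Integrating the curl by parts, we obtain
\begin{equation}\label{drift}
\Big|\int g\,b\cdot\na f\Big|\le A\int|\na f||\na g|
\end{equation}
whenever $f$ or $g$ is compactly supported in $\CC_1$. Next let $\eta\in C_c^\infty(\CC_1;[0,1])$ satisfy $|\na\eta|\le C/h$, and let $n\ge1$. From $\|\eta^nb\|^2=\int\Psi e_\theta\cdot\curl(\eta^{2n}b)$ and Young's inequality we get
\begin{equation}\label{binterp}
\|\eta^nb\|^2\le C_n\big(A\|\eta^{2n}\omega_\theta\|+A^2h^{-2}\big).
\end{equation}
We also recall that $\|\na v\|^2=\|\div v\|^2+\|\curl v\|^2$ for compactly supported $v$, and that $|v_r/r|\le|\na v|$ for axisymmetric $v$.

\subsection{Linear estimates for the swirl}

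The next lemma is standard; compare \cite[Section~2]{CTZ}.

\begin{lem}\label{lem_moser}
Suppose that \eqref{F} holds and $\frac12\le a<a'\le1$. Then
\[
\|\na\Theta\|_{L^2(Q_a)}\le CAd^{-1}\|\Theta\|_{L^2(Q_{a'})},\qquad\sup_{Q_a}|\Theta|\le(A/d)^C\|\Theta\|_{L^1(Q_{a'})}.
\]
\end{lem}

\begin{proof}
For $q\ge1$ the function $f=|\Theta|^q$ is a locally Lipschitz subsolution of \eqref{swirl} that vanishes on the axis. We test with $\eta^2f$, where $\eta$ is a cutoff for $(a,a')$. We use \eqref{drift} for the transport term, and the identity $\int\eta^2r^{-1}\p_r(f^2)=-\int f^2r^{-1}\p_r(\eta^2)$ for the singular term. The result is
\[
\sup_t\int\eta^2f^2+\iint\eta^2|\na f|^2\le CA^2d^{-2}\iint_{Q_{a'}}f^2,
\]
uniformly in $q$. The case $q=1$ is the first claim. Moser's iteration gives the second claim with $L^2$ in place of $L^1$. To pass to $L^1$, use $\|\Theta\|_{L^2}^2\le\|\Theta\|_{L^\infty}\|\Theta\|_{L^1}$, Young's inequality and \eqref{iter}.
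\end{proof}

We quote the H\"older estimate in the following form.

\begin{lem}[{\cite[Proposition~5.1]{OP}}]\label{lem_holder}
Let $u$ be a solution in $Q_1$ with $|b|\le N/r$, where $N\ge2$. Then $|\Theta|\le Cr^\gamma\sup_{Q_1}|\Theta|$ in $Q_{3/4}$, with $\gamma=\exp(-N^C)$.
\end{lem}

Indeed, the drift $b+2e_r/r$ has $L^{5/3}$ norm at most $CNR^{4/5}$ on every ball of radius $R$. So the quantity $\mathcal N$ in \cite[Proposition~5.1]{OP} is at most $CN$. One applies that proposition at the points of the axis, where $\Theta=0$.

\subsection{Local regularity of small solutions}

The following known fact does not require symmetry. We include a proof to make clear that the pressure plays no role.

\begin{lem}\label{lem_small}
There is $\epsilon_0>0$ with the following property. Let $u$ be a smooth solution of \eqref{NSE} in $B(x_0,\rho)\times(t_0-\rho^2,t_0]$ with $\|u(t)\|_{L^{3,\infty}(B(x_0,\rho))}\le\epsilon_0$ for all $t$. Then $|\na^ju(x_0,t_0)|\le C_j\rho^{-1-j}$ for all $j\ge0$.
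\end{lem}

\begin{proof}
Let $\rho=1$, let $\eta$ be a space-time cutoff, and set $D=\|\na(\eta^2\omega)\|$. Testing the vorticity equation with $\eta^4\omega$ gives
\[
\frac12\frac d{dt}\|\eta^2\omega\|^2+D^2\le C\|\eta\omega\|^2+C\big\||u|\eta^2\omega\big\|\,(D+\|\eta\omega\|).
\]
The Sobolev inequality in Lorentz spaces gives $\||u|\eta^2\omega\|\le C\epsilon_0D$. Moreover $\|\eta\omega\|^2=\int u\cdot\curl(\eta^2\omega)\le C\epsilon_0D$. For small $\epsilon_0$ it follows that $\omega$ is bounded in $L^\infty_tL^2_x$, and hence $u$ in $L^\infty_tL^6_x$, on a smaller cylinder. Serrin's interior estimates (\cite{Serrin}, \cite[Chapter~13]{RRS}) then bound all spatial derivatives of $u$ in terms of these norms.
\end{proof}

In particular, a bound $\|u\|_{L^\infty_tL^4_x}\le A^C$ on a cylinder of unit size implies $|\na^ju|\le C_jA^{C(1+j)}$ in its interior. To see this, apply the lemma on balls of radius $A^{-C}$.

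\section{A quantitative Taylor--Proudman theorem}\label{sec_TP}

Throughout this section $u$ is a solution in $Q_1$ that satisfies \eqref{F}.

\subsection{The meridional velocity away from the axis}

Hypothesis \eqref{F} does not directly bound the term $b\otimes b$ in \eqref{balance}. We show that this term is of lower order than $\Theta^2$.

\begin{lem}\label{lem_away}
Let $\frac12\le a<a'\le1$ and $0<h\le d$. Suppose that $|\Theta|\le m$ in $Q_{a'}$, where $m\ge1$. Then
\[
\iint_{Q_a\cap\{r>h\}}|b|^2\le(A/h)^Cm^{4/3},\qquad\sup_{-a^2<t\le0}\|b(t)\|_{L^6(\CC_a\cap\{r>h\})}\le(A/h)^Cm^2 .
\]
\end{lem}

\begin{proof}
Let $\eta$ be a cutoff for $(a,a')$, multiplied by a function of $r$ that vanishes for $r\le h/2$ and equals $1$ for $r\ge h$, so that $|\na\eta|+|\p_t\eta|\le C/h$. Set
\[
D=\|\na(\eta^3\Gamma)\|,\qquad X=\|\eta^2\Gamma\|,\qquad Y=\|\eta b\|.
\]
We test the first equation in \eqref{eqs} with $\eta^6\Gamma$, use \eqref{drift}, and integrate the source $r^{-4}\p_3\Theta^2$ by parts. This gives
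\begin{equation}\label{awayenergy}
\frac d{dt}\|\eta^3\Gamma\|^2+D^2\le CA^2h^{-2}X^2+Ch^{-8}m^4 .
\end{equation}
By \eqref{binterp} we have $Y^2\le C(AX+A^2h^{-2})$. Also
\[
X^2=\int b\cdot\curl(\eta^4\Gamma e_\theta/r)\le Ch^{-2}Y(D+X).
\]
Together these inequalities give
\[
X+Y^2\le(A/h)^C(1+D)^{2/3}.
\]
So the term with $X^2$ in \eqref{awayenergy} can be absorbed, and
\[
\sup_t\|\eta^3\Gamma\|^2+\int D^2\,dt\le(A/h)^Cm^4 .
\]
H\"older's inequality in time now yields $\int Y^2dt\le(A/h)^Cm^{4/3}$, which is the first claim. The second follows from
\[
\|\eta^3b\|_{L^6}\le C\|\na(\eta^3b)\|\le C\|\eta^3\Gamma\|+Ch^{-1}\|\eta^2b\|
\]
and \eqref{binterp} with $n=2$.
\end{proof}

\subsection{A large swirl is columnar}

\begin{prop}\label{prop_TP}
Let $\frac12\le a<a'\le1$, and suppose that $|\Theta|\le m$ in $Q_{a'}$, where $m\ge1$. Then, for every $y\in\R$,
\[
\iint_{Q_a\cap(Q_a-ye_3)}\big|\Theta^2(x+ye_3,t)-\Theta^2(x,t)\big|\,dx\,dt\le(A/d)^Cm^{2-c}.
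\]
\end{prop}

\begin{proof}
Let $0<h\le d/10$ and $Q'=Q_{a+d/2}$. Let $\varrho\ge0$ be smooth and supported in $B(0,1)\times(0,1)$, with integral $1$. We set $q=\Theta^2$, and we let $q_h$ be the convolution of $q$ with $h^{-5}\varrho(x/h,t/h^2)$.

\step1 We show that $\|q-q_h\|_{L^1(Q_a)}\le CA^2d^{-1}hm^2$.

\medskip
Equation \eqref{swirl} can be written as
\[
\p_t\Theta=\div F,\qquad F=\na\Theta-\Psi e_\theta\times\na\Theta-2\Theta e_r/r .
\]
By Lemma~\ref{lem_moser},
\[
K\coloneqq\|\na\Theta\|_{L^1(Q')}+\|F\|_{L^1(Q')}\le CA^2d^{-1}m .
\]
A translation in space by at most $h$ changes $\Theta$ by at most $ChK$ in $L^1$. The spatial mollification $\Theta^h$ at scale $h$ satisfies $\|\Theta-\Theta^h\|_{L^1}\le ChK$ and $\|\p_t\Theta^h\|_{L^1}\le Ch^{-1}K$. Hence a backward translation in time by at most $h^2$ also changes $\Theta$ by at most $ChK$. Since $|\Theta|\le m$, the claim follows.

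\step2 We show that $|\p_3q_h|\le(A/h)^Cm^{4/3}$ in $Q_a\cap\{r\ge2h\}$.

\medskip
We convolve \eqref{balance} with the mollifier and move all derivatives off $b$ and $b\otimes b$. This gives
\[
|\p_3q_h|\le Ch^{-8}\iint_{Q'\cap\{r>h\}}\big(|b|+|b|^2\big)
\]
at the points in question. Now apply Lemma~\ref{lem_away}.

\step3 We conclude.

\medskip
The set $Q_a\cap\{r<2h\}$ contributes at most $Ch^2m^2$ to the integral in the statement. On the remaining set we replace $q$ by $q_h$ and integrate $\p_3q_h$ along vertical segments. The integral is therefore at most
\[
CA^2d^{-1}hm^2+(A/h)^Cm^{4/3}.
\]
It remains to take $h=\frac d{10}m^{-c}$ with $c$ small.
\end{proof}

\subsection{One plane controls the swirl}

\begin{prop}\label{prop_plane}
With $M$ as in \eqref{M}, we have $|\Theta|\le A^C(1+M)$ in $Q_{3/4}$.
\end{prop}

\begin{proof}
Let $\phi(a)=1+\sup_{Q_a}|\Theta|$, which is finite for $a<1$. Fix $\frac34\le a<a'\le\frac78$, and set $m=\phi(a')$ and $\bar a=(a+a')/2$. For $|z|<\bar a$ let
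\[
g(z)=\int_{-\bar a^2}^0\int_{|x'|<\bar a}\Theta(x',z,t)^2\,dx'\,dt .
\]
We have $g(0)\le M^2$, and Lemma~\ref{lem_moser} gives $\|g'\|_{L^2}\le CAd^{-1}m^2$. Hence, for $0<\ell\le\frac12$,
\[
\frac1\ell\int_0^\ell g\le M^2+CAd^{-1}\ell^{1/2}m^2 .
\]
By Proposition~\ref{prop_TP}, the integral of $g$ over any subinterval of $(-\bar a,\bar a)$ of length $\ell$ differs from $\int_0^\ell g$ by at most $(A/d)^Cm^{2-c}$. We cover $(-\bar a,\bar a)$ by at most $C/\ell$ such intervals and obtain
\[
\iint_{Q_{\bar a}}\Theta^2\le CM^2+CAd^{-1}\ell^{1/2}m^2+\ell^{-1}(A/d)^Cm^{2-c}.
\]
We choose $\ell=\frac12m^{-c/2}$. Lemma~\ref{lem_moser} and Young's inequality then give
\[
\phi(a)\le(A/d)^C\big(1+M+m^{1-c/8}\big)\le\tfrac12\phi(a')+(A/d)^C(1+M).
\]
The claim follows from \eqref{iter}.
\end{proof}

\section{Proof of Theorem~\ref{thm_swirl}}\label{sec_decay}

We first prove the decay over one step. By Lemma~\ref{lem_stream}, after replacing $A$ by $CA$ we may assume that \eqref{F} holds wherever \eqref{W} does.

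\begin{lem}\label{lem_step}
There is an absolute constant $C_1\ge3$ with the following property. Let $0<\sigma\le\frac18$ and $\Lambda=A\sigma^{-5}$. Let $u$ be a solution in $\{r<1,\ |x_3|<\Lambda\}\times(-1,0]$, and suppose that on this set
\[
\sup_t\|b(t)\|_{L^{3,\infty}}\le A,\qquad|\Theta|\le m,\qquad\text{where}\quad m\ge(A/\sigma)^{C_1}.
\]
Then $|\Theta|\le A^{C_1}\sigma^2m$ in $Q_\sigma$.
\end{lem}

\begin{proof}
Let $V=|\Theta|/m\in[0,1]$, and let $V_0(r,t)$ be the average of $V$ over $|x_3|<\frac14$. We use the windows
\[
W_z=\{r<\tfrac12,\ |x_3-z|<\tfrac14\}\times(-\tfrac14,0].
\]

\step1 We show that
\begin{equation}\label{columnar}
\|V-V_0\|_{L^2(W_z)}\le\sigma^7/A\qquad\text{for }|z|\le\tfrac\Lambda2+1 .
\end{equation}

We apply Proposition~\ref{prop_TP} with $a=\frac12$ and $a'=1$ in vertical translates of $Q_1$. Since $|s-s'|^2\le|s^2-s'^2|$ for $s,s'\ge0$, it gives
\[
\|V(\cdot+ye_3)-V\|_{L^2(W_z)}\le A^Cm^{-c}\qquad\text{for }|y|\le\tfrac14,\ |z|\le\Lambda-2 .
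\]
Composing at most $C\Lambda$ such translations and averaging, we bound the left-hand side of \eqref{columnar} by $\Lambda A^Cm^{-c}$. This is at most $\sigma^7/A$ if $C_1$ is large.

\step2 We test the equation with a heat kernel that is spread along the axis.

\medskip
The function $V$ is a subsolution of \eqref{swirl} and vanishes on the axis. Let $\varphi\ge0$ be smooth, axisymmetric, compactly supported in space, and zero for $t\le-\frac14$. Then
\begin{equation}\label{weaksub}
\int V\varphi\,dx\Big|_{t=t_0}\le\int_{-1/4}^{t_0}\int V\big(\p_t\varphi+\Delta_5\varphi+b\cdot\na\varphi\big)\,dx\,dt .
\end{equation}
We take $\varphi=G(r,t)\chi(x_3)$, where
\[
G=\frac{\zeta(r,t)}{(\sigma^2-t)^2}\exp\Big(-\frac{r^2}{4(\sigma^2-t)}\Big),\qquad\chi(x_3)=\Lambda^{-1}\chi_0(x_3/\Lambda).
\]
Here $\chi_0\in C_c^\infty(-\frac12,\frac12)$ is nonnegative with integral $1$. The fixed product cutoff $\zeta$ equals $1$ on $\{r\le\frac14,\ t\ge-\frac1{16}\}$ and is supported in $\{r<\frac12,\ t>-\frac14\}$. Without $\zeta$, the function $G$ is a backward heat kernel in $\R^4$. Therefore
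\[
\Big|\Big(\p_t+\p_r^2+\frac3r\p_r\Big)G\Big|\le C,\qquad G+|\na G|\le C\sigma^{-5}.
\]
The first two terms on the right-hand side of \eqref{weaksub} thus contribute at most $C+C\sigma^{-5}\Lambda^{-2}\le C$.

In the transport term we write $V=(V-V_0)+V_0$. We have $|\na\varphi|\le C\sigma^{-5}\Lambda^{-1}$ and $\|b\|_{L^2(W_z)}\le CA$, and the support of $\varphi$ is covered by $C\Lambda$ windows. So \eqref{columnar} gives
\[
\iint|V-V_0|\,|b|\,|\na\varphi|\le C\sigma^{2}.
\]
For the other part we use that $V_0$ and $G$ do not depend on $x_3$, and that $u_r=-\p_3\Psi$. At each time,
\[
\Big|\int V_0\,b\cdot\na\varphi\,dx\Big|=\Big|\int V_0\big(\Psi\,\p_rG+u_3G\big)\chi'\,dx\Big|\le CA\sigma^{-5}\Lambda^{-1}=C .
\]
We conclude that $\int V\varphi\,dx\le C$ for every $t_0\in(-\frac14,0]$.

\step3 We prove the claim.

\medskip
We have $G\ge c\sigma^{-4}$ for $r<2\sigma$ and $-4\sigma^2<t\le0$. Integrating the result of Step~2 in time gives
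\[
\int_{-4\sigma^2}^0\int_{\{r<2\sigma\}}V\chi\,dx\,dt\le C\sigma^6 .
\]
By \eqref{columnar} the same bound holds with $V_0$ in place of $V$. Since $\int\chi=1$ and $Q_{2\sigma}\subset W_0$, we get $\iint_{Q_{2\sigma}}V_0\le C\sigma^7$. Using \eqref{columnar} once more, we get $\iint_{Q_{2\sigma}}V\le C\sigma^7$. So the mean of $V$ over $Q_{2\sigma}$ is at most $C\sigma^2$. Lemma~\ref{lem_moser}, rescaled to $Q_{2\sigma}$, gives $V\le A^C\sigma^2$ in $Q_\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_swirl}]
Let $\sigma=A^{-C_1/\epsilon}\le\frac18$, so that $A^{C_1}\sigma^2=\sigma^{2-\epsilon}$. Set $\Lambda=A\sigma^{-5}$, $m_*=(A/\sigma)^{C_1}$ and $\rho_k=\sigma^k/(8\Lambda)$. Fix $|z_0|<\frac12$ and $-\frac14<t_0\le0$, and define
\[
m_k=\sup\big\{|\Theta(x,t)|:\ r<\rho_k,\ |x_3-z_0|<2\Lambda\rho_k,\ t_0-\rho_k^2<t\le t_0\big\}.
\]
Proposition~\ref{prop_plane} gives $m_0\le A^C(1+M)$.

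If $m_k\ge m_*$, we apply Lemma~\ref{lem_step} at scale $\rho_k$, centered at each point $(0,0,z)$ with $|z-z_0|<2\Lambda\rho_{k+1}$. This is allowed because $2\Lambda\rho_{k+1}\le\Lambda\rho_k$, and it gives $m_{k+1}\le\sigma^{2-\epsilon}m_k$. If $m_k<m_*$, then $m_{k+1}\le m_k<m_*$. Hence
\[
m_k\le m_*+\sigma^{k(2-\epsilon)}m_0\qquad\text{for all }k\ge0 .
\]
At a point with $x_3=z_0$, $t=t_0$ and $\rho_{k+1}\le r<\rho_k$, we obtain
\[
|\Theta|\le m_*+(8\Lambda r/\sigma)^{2-\epsilon}A^C(1+M).
\]
For $r\ge\rho_0$ the same bound follows directly from Proposition~\ref{prop_plane}. Since $m_*$, $\Lambda$ and $\sigma^{-1}$ are at most $A^{C/\epsilon}$, the theorem follows.
\end{proof}

\section{Local energy estimates for $\omega/r$}\label{sec_energy}

We need Hardy's inequality: if $\gamma\in(0,1]$ and $g$ is compactly supported in $\CC_1$, then
\begin{equation}\label{hardy}
\int r^{\gamma-2}g^2\le4\gamma^{-2}\|\na g\|^2 .
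\end{equation}
We also need the following inequality for smooth, compactly supported, axisymmetric $g$ (see \cite{Wei}):
\begin{equation}\label{elliptic}
\|\na^2g\|\le\|\Delta_5g\| .
\end{equation}
It follows by expanding the square, since
\[
\int\Delta g\,\frac{\p_rg}r=\Big\|\frac{\p_rg}r\Big\|^2+\pi\int_{\{r=0\}}|\p_3g|^2\,dx_3\ge0 .
\]

\begin{prop}\label{prop_energy}
There is $c_0\in(0,1)$ with the following property. Let $u$ be a solution in $Q_1$ that satisfies \eqref{F} and $|\Theta|\le c_0\gamma^2r^\gamma$ for some $\gamma\in(0,1]$. Then $|\na^ju|\le C_jA^{C(1+j)}$ in $Q_{1/4}$.
\end{prop}

\begin{proof}
Let $\eta$ be a cutoff for $(\frac34,\frac78)$, and define
\begin{align*}
D^2&=\|\na(\eta^{11}\Gamma)\|^2+\|\na(\eta^{11}\Phi)\|^2,\\
E^2&=\|\eta^{10}\Gamma\|^2+\|\eta^{10}\Phi\|^2,\\
F^2&=\|\eta^8\omega_\theta\|^2+\|\eta^8\omega_r\|^2 .
\end{align*}

\step1 We show that, for every $\delta>0$,
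\begin{equation}\label{lower}
E^2\le4\delta D^2+\delta^{-2}F^2,\qquad F\le CA(1+D)^{2/3}.
\end{equation}

The first bound follows from $\eta^{20}\le\delta\eta^{22}/r+\delta^{-2}\eta^{16}r^2$ and \eqref{hardy} with $\gamma=1$. For the second, integration by parts and Poincar\'e's inequality give
\[
\|\eta^8\omega_\theta\|^2=\int b\cdot\curl(\eta^{16}\Gamma Jx)\le C\|\eta^4b\|D,\qquad\|\eta^8\omega_r\|^2=\int\Theta\,\p_3(\eta^{16}\Phi)\le CD .
\]
By \eqref{binterp} we have $\|\eta^4b\|^2\le C(AF+A^2)$. So $F^2\le C(A+\sqrt{AF})D$, which implies the claim.

\step2 We show that
\begin{equation}\label{Sbound}
\|\na(\eta^{11}\na S)\|\le D+C(E+F+A).
\end{equation}

First,
\[
\|\eta^9S\|\le\|\na(\eta^9b)\|\le C(\|\eta^9\omega_\theta\|+\|\eta^8b\|)\le C(F+A).
\]
Next we test $\Delta_5S=\p_3\Gamma$ with $\eta^{20}S$. The term on the axis has a favorable sign, and we obtain $\|\eta^{10}\na S\|\le C(E+\|\eta^9S\|)$. Finally, \eqref{elliptic} with $g=\eta^{11}S$ gives
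\[
\|\na(\eta^{11}\na S)\|\le\|\eta^{11}\p_3\Gamma\|+C\|\eta^{10}\na S\|+C\|\eta^9S\|,
\]
and \eqref{Sbound} follows.

\step3 We show that $\|b(t)\|_{L^6(\CC_{3/4})}\le A^C$ for $-\frac9{16}<t\le0$.

\medskip
We test the first two equations in \eqref{eqs} with $\eta^{22}\Gamma$ and $\eta^{22}\Phi$. The terms on the axis again have a favorable sign. By \eqref{drift}, the transport terms are at most $CA(D+E)E$. Thus
\[
\frac12\frac d{dt}\big(\|\eta^{11}\Gamma\|^2+\|\eta^{11}\Phi\|^2\big)+\frac34D^2\le CA^2E^2+I_1+I_2,
\]
where
\[
I_1=2\int\frac{|\Theta|}{r^2}\,|\eta^{11}\Gamma|\,|\eta^{11}\Phi|,\qquad I_2=\int|u_\theta|\,|\na(\eta^{22}\Phi)|\,|\na S| .
\]
The hypothesis on $\Theta$ and \eqref{hardy} give $I_1\le4c_0D^2$. They also give $\|u_\theta g\|\le2c_0\|\na g\|$, which we apply to the Cartesian components of $\eta^{11}\na S$. Together with \eqref{Sbound} this yields
\[
I_2\le Cc_0(D+E)(D+E+F+A).
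\]
For small $c_0$ we arrive at
\[
\frac d{dt}\big(\|\eta^{11}\Gamma\|^2+\|\eta^{11}\Phi\|^2\big)+D^2\le CA^2(E^2+F^2+A^2).
\]
By \eqref{lower} with $\delta=cA^{-2}$ and Young's inequality, the right-hand side is at most $D^2+A^C$. Since $\eta$ vanishes at the initial time, $\|\eta^{11}\Gamma\|\le A^C$. Now \eqref{binterp} gives $\|\na(\eta^{11}b)\|\le A^C$, and the claim follows from the Sobolev inequality.

\step4 We show that $\|u_\theta(t)\|_{L^4(\CC_{1/2})}\le A^C$ for $-\frac14<t\le0$.

\medskip
Let $\eta$ now be a cutoff for $(\frac12,\frac34)$. We test the equation
\[
(\p_t+b\cdot\na-\Delta+r^{-2})u_\theta=-Su_\theta
\]
with $\eta^{12}u_\theta^3$. Using \eqref{drift} and absorbing the gradient terms, we find
\[
\frac14\frac d{dt}\int\eta^{12}u_\theta^4+\int\eta^{12}\frac{u_\theta^4}{r^2}\le\int\eta^{12}u_\theta^4X,\qquad X=|S|+CA^2\eta^{-2}.
\]
We have $X\le r^{-2}+r^{10}X^6$ and $u_\theta^4r^{10}=\Theta^4r^6\le r^6$. Hence, by Step~3,
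\[
\frac d{dt}\int\eta^{12}u_\theta^4\le C\int_{\CC_{3/4}}\big(u_r^6+A^{12}\big)\le A^C .
\]

Steps 3 and 4 bound $u$ in $L^\infty_tL^4_x(Q_{1/2})$ by $A^C$. Lemma~\ref{lem_small} finishes the proof.
\end{proof}

\section{Proofs of Theorems~\ref{thm_main} and~\ref{thm_flux}}\label{sec_proofs}

We first treat the case where the swirl is no larger than $A$.

\begin{prop}\label{prop_bounded}
Let $u$ be a solution in $Q_1$ that satisfies \eqref{F} and $|\Theta|\le A$. Then $|\na^ju|\le C_j(\exp\exp A^C)^{1+j}$ in $Q_{1/2}$.
\end{prop}

\begin{proof}
\texttt{Step 1.} We show that
\begin{equation}\label{offaxis}
|\na^ju|\le C_j(A^C/r)^{1+j}\qquad\text{in }Q_{3/4}.
\end{equation}

At a point with $r\ge\frac1{16}$, we apply Lemma~\ref{lem_away} with $a=\frac78$, $a'=1$ and $h=\frac1{32}$. It bounds $b$, and hence $u$, by $A^C$ in $L^\infty_tL^6_x$ on a cylinder of unit size around the point. Lemma~\ref{lem_small} then gives \eqref{offaxis}. At a point $(x_0,t_0)$ with $r=r_0<\frac1{16}$, we use the translate of $Q_{4r_0}$ whose top is centered at $((0,0,x_{0,3}),t_0)$. Rescaling it to $Q_1$ reduces us to the previous case.

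\step2 We estimate $u$ near the axis.

\medskip
By \eqref{offaxis} and Lemma~\ref{lem_holder}, rescaled to $Q_{3/4}$, we have $|\Theta|\le CAr^\gamma$ in $Q_{9/16}$, where $\gamma=\exp(-A^C)$. Let
\[
\rho=\min\Big\{\frac1{16},\Big(\frac{c_0\gamma^2}{CA}\Big)^{1/\gamma}\Big\},\qquad\text{so that}\qquad\rho^{-1}\le\exp\exp A^C .
\]
Then $|\Theta|\le c_0\gamma^2(r/\rho)^\gamma$ in every translate of $Q_\rho$ whose top is centered at an axis point of $Q_{1/2}$. Proposition~\ref{prop_energy}, rescaled, gives
\[
|\na^ju|\le C_j(A^C/\rho)^{1+j}\qquad\text{in }Q_{1/2}\cap\{r<\rho/4\}.
\]
For $r\ge\rho/4$ the same bound follows from \eqref{offaxis}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_flux}]
Proposition~\ref{prop_plane} gives $|\Theta|\le(A+M)^C$ in $Q_{1/2}$. Apply Proposition~\ref{prop_bounded}, rescaled to $Q_{1/2}$, with $(A+M)^C$ in place of $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
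Theorem~\ref{thm_swirl} with $\epsilon=1$ gives
\begin{equation}\label{lip}
|\Theta|\le A^C(1+Mr)\qquad\text{in }Q_{1/2}.
\end{equation}
Let $\rho=\frac14(1+M)^{-1}$. Then $|\Theta|\le A^C$ in every translate of $Q_\rho$ whose top is centered at an axis point of $Q_{1/4}$. By Lemma~\ref{lem_stream} and Proposition~\ref{prop_bounded}, rescaled, the theorem holds in $Q_{1/4}\cap\{r<\rho/2\}$.

Now let $(x_0,t_0)\in Q_{1/4}$ satisfy $r\ge\rho/2$, and let $B=B(x_0,\varsigma)$ with $\varsigma\le\rho/4$. There are at least $c\rho/\varsigma$ disjoint images of $B$ under rotations about the axis. By axisymmetry,
\[
\|b(t)\|_{L^{3,\infty}(B)}\le CA(\varsigma/\rho)^{1/3}.
\]
By \eqref{lip} we have $|u_\theta|\le A^C/\rho$ on $B\times(t_0-\varsigma^2,t_0]$. Therefore
\[
\|u(t)\|_{L^{3,\infty}(B)}\le CA(\varsigma/\rho)^{1/3}+A^C\varsigma/\rho\le\epsilon_0
\]
if $\varsigma=\rho A^{-C'}$ with $C'$ large. Lemma~\ref{lem_small} gives $|\na^ju(x_0,t_0)|\le C_j\varsigma^{-1-j}$, as required.
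\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_global}]
By scaling we may take $t=1$. The maximum principle for \eqref{swirl} gives $|\Theta|\le\|\Theta(0)\|_{L^\infty}$. For $r<\frac14$ we apply Theorem~\ref{thm_main} in translates of $Q_1$. For $r\ge\frac14$ we use the second part of its proof. The last assertion is Theorem~\ref{thm_main} with $M=0$.
\end{proof}

The same reasoning recovers \eqref{OPthm}. If $\|u\|_{L^\infty_tL^{3,\infty}_x}\le A$, then Lemma~\ref{lem_moser} gives $|\Theta|\le A^C$ near the axis, and Proposition~\ref{prop_bounded} applies there. Away from the axis, the rotation argument above applies to the whole of $u$.

\section{Proof of Theorem~\ref{thm_no}}\label{sec_example}

We use the dispersion of inertial waves under fast rotation \cite{CDGG}, and run it backward in time as in the dispersive blow-up of Bona and Saut \cite{BS}. For $\beta\in\R$ consider the system
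\begin{equation}\label{rot}
\p_tv-\Delta v+(v\cdot\na)v+2\beta Jv+\na p=\mathcal R,\qquad\div v=0,
\end{equation}
on $\R^3\times[0,1]$. We write $H^\infty=\bigcap_kH^k$.

\begin{lem}\label{lem_stab}
For all $K,\alpha>0$ there is $\delta>0$, independent of $\beta$, with the following property. Let $\tilde v\in C([0,1];H^\infty)$ solve \eqref{rot} with
\[
\|\na\tilde v\|_{L^\infty_tW^{3,\infty}_x}\le K,\qquad\|\mathcal R\|_{L^1_tH^3_x}\le\delta .
\]
Then the solution $v$ of \eqref{rot} with $\mathcal R=0$ and $v(0)=\tilde v(0)$ belongs to $C([0,1];H^\infty)$, and $\|v-\tilde v\|_{L^\infty_tH^3_x}\le\alpha$.
\end{lem}

\begin{proof}
The operator $J$ is antisymmetric on $H^3$. So the usual energy estimate for $e=v-\tilde v$ reads
\[
\frac d{dt}\|e\|_{H^3}\le C(K+\|e\|_{H^3})\|e\|_{H^3}+\|\mathcal R\|_{H^3}.
\]
The claim follows by Gr\"onwall's inequality, a continuity argument, and persistence of regularity.
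\end{proof}

By uniqueness, $v$ is axisymmetric if $\tilde v(0)$ is. We now fix a small $\alpha>0$ and a large $N\ge1$. In what follows $C$ does not depend on $\alpha$, $N$, or the rotation rate $\Omega\ge1$.

\step1 We construct focusing linear waves.

\medskip
Define $g$ by
\[
\hat g(\xi)=a(|\xi'|,|\xi_3|)\Big(e_3-\frac{\xi_3\xi}{|\xi|^2}\Big),
\]
where $a\in C_c^\infty((0,\infty)^2)$ is nonnegative and normalized so that $g(0)=e_3$. Then $g$ is a real, axisymmetric, divergence-free Schwartz field. Let $\mathbb P$ be the Leray projection. On divergence-free fields, $\mathbb PJ$ is the Fourier multiplier $\hat v\mapsto\xi_3|\xi|^{-2}\,\xi\times\hat v$. Hence $e^{\tau\mathbb PJ}$ is a combination of the multipliers $e^{\pm i\tau\xi_3/|\xi|}$, with coefficients that are smooth on the support of $\hat g$. On that support,
\[
\p_{\xi_3}^2\frac{\xi_3}{|\xi|}=-\frac{3\xi_3|\xi'|^2}{|\xi|^5}\ne0 .
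\]
By Plancherel's theorem and van der Corput's lemma in $\xi_3$, the field $f_{\lambda,\tau}=e^{-\lambda\Delta}e^{\tau\mathbb PJ}g$ satisfies
\[
\|f_{\lambda,\tau}\|_{H^k}+(1+\tau)^{1/2}\|f_{\lambda,\tau}\|_{W^{k,\infty}}\le C_ke^{C\lambda}\qquad\text{for }\lambda,\tau\ge0 .
\]
We set
\[
w(x,1-s)=\alpha Nf_{N^2s,\,2\Omega s}(Nx),\qquad 0\le s\le1 .
\]
Then $\p_tw-\Delta w+2\Omega\,\mathbb PJw=0$ and $w(0,1)=\alpha Ne_3$. By interpolation,
\[
\|w(1-s)\|_{L^3}\le C\alpha\,e^{CN^2s}(1+\Omega s)^{-1/6}.
\]
Considering the ranges $s\le N^{-2}$ and $s\ge N^{-2}$ separately, we see that $\sup_t\|w(t)\|_{L^3}\le C\alpha$ once $\Omega$ is large in terms of $N$.

\step2 We pass to the nonlinear rotating system.

\medskip
The field $w$ solves \eqref{rot} with $\beta=\Omega$ and $\mathcal R=(w\cdot\na)w$. By Step~1, $\|\na w\|_{L^\infty_tW^{3,\infty}_x}$ is bounded independently of $\Omega$, and $\|\mathcal R\|_{L^1_tH^3_x}\le C(\alpha,N)\Omega^{-1/2}$. We fix $\Omega$ so large that Lemma~\ref{lem_stab} applies. It gives an axisymmetric solution $v$ of \eqref{rot} with $\beta=\Omega$ and $\mathcal R=0$, such that $\|v-w\|_{L^\infty_tH^3_x}\le\alpha$.

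\step3 We replace the rigid rotation by a long column of finite energy.

\medskip
Let $\chi\in C_c^\infty(\R)$ be even, with $\chi=1$ on $[-1,1]$. For $L\ge R\ge1$ let
\[
U=e^{t\Delta}\big(\Omega\,\chi(r/R)\chi(x_3/L)Jx\big).
\]
Since $\Delta(fJx)=(\Delta_5f)Jx$, we have $U=fJx$ with $f=\Omega f_1(r,t)f_2(x_3,t)$. Here $f_1$ and $f_2$ are the heat evolutions of $\chi(r/R)$ in $\R^4$ and of $\chi(x_3/L)$ in $\R$. The functions $f-\Omega$ and $\na(U-\Omega Jx)$ are bounded in $W^{3,\infty}$ by $C\Omega$. As $R\to\infty$ they tend to zero in $C^3_{\rm loc}$, uniformly in $L\ge R$ and $t\in[0,1]$.

We have
\[
(U\cdot\na)U=-f^2re_r=\na q-\p_3q\,e_3,\qquad q=\int_r^\infty f^2\,s\,ds .
\]
Since $v$ is axisymmetric, $(Jx\cdot\na)v=Jv$. It follows that $\tilde u=U+v$ solves \eqref{rot} with $\beta=0$ and
\[
\mathcal R=(f-\Omega)Jv+(v\cdot\na)(U-\Omega Jx)-\p_3q\,e_3 .
\]
By dominated convergence, the first two terms tend to zero in $L^1_tH^3_x$ as $R\to\infty$, uniformly in $L\ge R$. The last term satisfies $\|\p_3q\|_{H^3}\le C(\Omega,R)L^{-1/2}$. The norm $\|\na\tilde u\|_{L^\infty_tW^{3,\infty}_x}$ is bounded independently of $R$ and $L$. We choose first $R$ and then $L$ so large that Lemma~\ref{lem_stab} applies. It gives an axisymmetric solution $u\in C([0,1];H^\infty)$ of \eqref{NSE}, with the Schwartz initial data $U(0)+w(0)$, such that
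\[
\|u-U-w\|_{L^\infty_tH^3_x}\le2\alpha .
\]

\step4 We conclude.

\medskip
The field $U$ is purely azimuthal, so $|b|\le|u-U|$. On the axis we have $U=0$ and $u=b$. Therefore
\[
\sup_{t\in[0,1]}\|b(t)\|_{L^3}\le C\alpha,\qquad|b(0,1)|\ge\alpha N-C\alpha .
\]
Taking $\alpha=\epsilon/C$ and then $N$ large proves the theorem.\qed

\end{document}
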